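\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\spin}{\mathrm{Spin}^c}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Null surgery on knots beyond L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
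Ni and Vafaee proved that the null surgery on a knot in an L-space remembers the Thurston norm and the fiberedness of the knot. Let $K$ be a knot in any rational homology sphere $Y$, and let $\Delta$ be the order of its self-linking number in $\Q/\Z$. We prove that both conclusions hold whenever $\dim\HF(Y)<|H_1(Y)|+4\Delta$, apart from one knot exterior and its mirror image. For every $\Delta$ and every possible order of $K$, we give a non-fibered knot with an $S^1\times S^2$ surgery for which equality holds, so the bound is optimal.

The theorem follows from a rank inequality that involves only some of the $\spin$ structures on $Y$. For instance, both conclusions hold for all primitive knots in $Y$ as soon as $\dim\HF(Y,\s)\le 3$ for a single $\spin$ structure $\s$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Heegaard Floer homology of a rational homology sphere $Y$ satisfies $\dim\HF(Y)\ge|H_1(Y)|$, and the manifolds attaining this bound are the \emph{L-spaces}. Several theorems on Dehn surgery in $S^3$ have been extended to L-spaces. For one of them, we determine how much larger $\HF(Y)$ may be before the theorem fails.

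\subsection{Knots with fibered null surgeries}

Let $K\subset Y$ be a knot with exterior $M$ and meridian $\mu$. Exactly one slope $\alpha$ on $\partial M$ has finite order in $H_1(M)$. It is the \emph{null slope}, and the filling $Y_\alpha=M(\alpha)$ is the \emph{null surgery} on $K$. Let $\ell$ be the order of $\alpha$ in $H_1(M)$, and let $\Delta\ge1$ be the distance between $\mu$ and $\alpha$. Then $[K]\in H_1(Y)$ has order $p=\ell\Delta$, and its self-linking number has order $\Delta$ in $\Q/\Z$.

Let $F\subset M$ be a connected surface of least genus $g$ whose boundary consists of $\ell$ coherently oriented copies of $\alpha$. Capping it off gives a closed surface $\widehat F\subset Y_\alpha$. We call $K$ \emph{fibered} if $M$ fibers over $S^1$. The following terminology is due to Ni \cite{Ni13} in the null-homologous case.

\begin{defn}
The knot $K$ has \emph{Property G} if the following hold.
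\begin{itemize}
\item[(G1)] $\widehat F$ is Thurston norm minimizing, and if $g\ge1$ then $[\widehat F]$ is not represented by a sphere.
\item[(G2)] If $Y_\alpha$ is a surface bundle over $S^1$, then $K$ is fibered.
\end{itemize}
\end{defn}

Gabai \cite{Gab} proved Property G for knots in $S^3$. Null-homologous knots in L-spaces were treated in \cite{Ni07,AN}, and knots in lens spaces with an $S^1\times S^2$ surgery in \cite{Ceb}. Ni and Vafaee \cite[Theorems~1.1, 1.5 and~1.6]{NV} then proved (G2) and the norm statement in (G1) for all knots in L-spaces.

Beyond L-spaces, the closest results concern null-homologous knots. Ni \cite{Ni20} proves Property G under a hypothesis on the four-genus of $K$, and remarks that his argument also applies in manifolds with simple Floer homology, such as $\Sigma(2,3,7)$. Hom and Lidman \cite{HL} show that if zero surgery on a non-trivial null-homologous knot in $Y$ gives $N\#(S^1\times S^2)$, then $\dim\HF(N)<\dim\HF(Y)$. They also show that a homology sphere whose reduced Floer homology has rank one in some degree has no $S^1\times S^2$ surgery. Some hypothesis is necessary, as the boundaries of Mazur manifolds show.

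Let $L_0\subset S^1\times S^2$ be the closure of the two-strand braid $\sigma_1$. We say that $K$ is \emph{exceptional} if $M$ is the exterior of the connected sum of $L_0$ with a trefoil. Up to mirror image this is a single manifold.

\begin{thm}\label{thm:main}
Let $K$ be a knot in a rational homology sphere $Y$. If
\[
\dim\HF(Y)<|H_1(Y)|+4\Delta,
\]
then $K$ has Property G, unless it is exceptional. Exceptional knots satisfy \textup{(G1)}.
\end{thm}

The exception is necessary. The bound cannot be raised for any $\Delta$, even if the order of $K$ is prescribed as well.

\begin{thm}\label{thm:sharp}
\textup{(a)} Every exceptional knot fails \textup{(G2)} and has $\dim\HF(Y)=|H_1(Y)|+2\Delta$.

\textup{(b)} For all $\Delta\ge1$ and $\ell\ge1$ there is a knot $K\subset Y$ with these invariants such that
\[
\dim\HF(Y)=|H_1(Y)|+4\Delta,\qquad Y_\alpha=S^1\times S^2,\qquad g\ge1.
\]
It is not exceptional, and it fails both \textup{(G1)} and \textup{(G2)}.
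\end{thm}

By part (a), L-spaces contain no exceptional knots, so the theorems of \cite{NV} quoted above are the case $\dim\HF(Y)=|H_1(Y)|$ of Theorem~\ref{thm:main}.

\subsection{A rank inequality}

Let $r(K)$ be the dimension of $\HFK(Y,K)$ in its top Alexander grading. If $g\ge1$, let $r_0(K)$ be the dimension of the twisted homology $HF^+(Y_\alpha;\Lambda)$ in the $\spin$ structures with $\langle c_1,[\widehat F]\rangle=2g-2$; see Subsection~\ref{sub:twisted}. If $g=0$, let $r_0(K)=|\Tor H_1(Y_\alpha)|$.

Put $\kappa=PD[K]\in H^2(Y)$. We call a set $\cS\subset\spin(Y)$ a \emph{barrier} if it meets every progression $\s+\kappa,\s+2\kappa,\dots,\s+\Delta\kappa$, and we write
\[
e(\cS)=\sum_{\s\in\cS}\frac{\dim\HF(Y,\s)-1}{2}.
\]
Since $\Delta$ divides the order of $\kappa$, the set $\spin(Y)$ is a disjoint union of $\Delta$ barriers. Hence
\begin{equation}\label{eq:average}
\min_{\cS}e(\cS)\le\frac{\dim\HF(Y)-|H_1(Y)|}{2\Delta}.
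\end{equation}

\begin{thm}\label{thm:rank}
Let $K$ be a knot in a rational homology sphere $Y$, and let $\cS$ be a barrier. Then $r(K)-r_0(K)$ is a non-negative even integer, and
\[
r(K)-r_0(K)\le
\begin{cases}
e(\cS)&\text{if }\chi(F)<0,\\
2e(\cS)&\text{if $F$ is a disk or an annulus.}
\end{cases}
\]
\end{thm}

\begin{cor}\label{cor:barrier}
If some barrier has $e(\cS)\le1$, then $K$ satisfies \textup{(G1)}, and it satisfies \textup{(G2)} unless it is exceptional.
\end{cor}

This corollary applies to manifolds with arbitrarily large reduced Floer homology. If $K$ is \emph{primitive}, that is, if it generates $H_1(Y)$, then $\ell=1$ and each single $\spin$ structure is a barrier. Exceptional knots have $\ell=2$, so we obtain:

\begin{cor}\label{cor:primitive}
If $\dim\HF(Y,\s)\le3$ for one $\s\in\spin(Y)$, then every primitive knot in $Y$ has Property G.
\end{cor}

By the large surgery formula \cite{OSknot}, this covers the $n$-surgery on any knot $J\subset S^3$, for every non-zero integer $n$ with $|n|\ge2g(J)$.

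As in \cite[Corollary~4.5]{OSknot} and \cite{NV,Ni20,HL}, the proof compares the mapping cone of a map $v$, which computes $r(K)$, with that of $v+th$, which computes $r_0(K)$. In an L-space $v$ is surjective on homology, and the two cones agree. In general we show that a discrepancy forces the rank of $\widehat v+t\widehat h$ to exceed that of $\widehat v$ in \emph{odd} degree. This excess rank must pass through $\Delta$ consecutive $\spin$ structures. The bottom Alexander grading makes a second, independent contribution.

\subsection{Notation}
Manifolds are oriented, and $Y$ is always a rational homology sphere. Floer homology has coefficients in $\F=\Z/2\Z$ unless stated otherwise. We write $R=\F[[t]]$ and $\Lambda=\F((t))$. For a vector space $V$, the symbols $V[[t]]$ and $V((t))$ denote power series and Laurent series with coefficients in $V$. When $V$ is infinite dimensional, $V((t))$ is larger than $V\otimes\Lambda$. Ranks of maps involving $t$ are taken over $\Lambda$. The symbols $M,\alpha,\ell,\Delta,p,F,g,\kappa$ keep the meanings given above.

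\subsection{Organization}
Section~\ref{sec:background} states the results from Heegaard Floer homology that we use. Section~\ref{sec:odd} bounds $r(K)-r_0(K)$ by a jump in rank in odd degree. Section~\ref{sec:proofs} estimates that jump, and proves Theorem~\ref{thm:rank}, Corollary~\ref{cor:barrier} and Theorem~\ref{thm:main}. Section~\ref{sec:examples} proves Theorem~\ref{thm:sharp}, and Section~\ref{sec:future} lists some open questions.

\section{Background}\label{sec:background}

\subsection{Knot Floer homology}

We use the knot Floer homology of \cite{OSrat}, with the symmetric rational Alexander grading $A$.

\begin{thm}[{\cite{Ni07,Ni09}; see \cite[Theorems~2.2 and~2.3]{NW}}]\label{thm:detect}
The extreme Alexander gradings in which $\HFK(Y,K)$ is non-zero are $\pm A_{\max}$, where
\[
A_{\max}=-\frac{\chi(F)}{2p}+\frac12 .
\]
The groups in both gradings have dimension $r(K)$. If $M$ is irreducible, then $K$ is fibered if and only if $r(K)=1$.
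\end{thm}

For $\s\in\spin(Y)$, let $C(\s)$ be a reduced model of $CFK^\infty(Y,K,\s)$. It has generators $[\mathbf x,i,j]$ with $i\in\Z$ and $j-i=A(\mathbf x)$, where $\mathbf x$ runs over a basis of $\HFK(Y,K,\s)$. The gradings $A(\mathbf x)$ lie in one coset $\rho(\s)\in\Q/\Z$. The difference $\rho(\s+\kappa)-\rho(\s)$ is the self-linking number of $K$, up to a fixed sign, so it has order $\Delta$.

For $k\in\rho(\s)$ put
\[
A^+(\s,k)=C(\s)\{i\ge0\text{ or }j\ge k\},\qquad B^+(\s)=C(\s)\{i\ge0\}\simeq CF^+(Y,\s).
\]
There are $U$-equivariant chain maps
\[
v\colon A^+(\s,k)\to B^+(\s),\qquad h\colon A^+(\s,k)\to B^+(\s+\kappa).
\]
The map $v$ is the projection. The map $h$ is the projection to $C(\s)\{j\ge k\}$, followed by a homotopy equivalence. The action of $U$ on $A^+$ and $B^+$ is surjective. We denote its kernels by $\widehat A$ and $\widehat B$, and the restricted maps by $\widehat v$ and $\widehat h$. Maps induced on homology keep their names.

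The homology of each of $A^+(\s,k)$ and $B^+(\s)$ is the sum of one tower $\F[U,U^{-1}]/U\F[U]$ and a finite dimensional module. Both $v$ and $h$ are isomorphisms on homology in high degrees. We normalize the $\Z/2$ grading, or \emph{parity}, so that towers are even. Then $v$ and $h$ preserve parity, and $\HF(Y,\s)$ has Euler characteristic $1$. Thus
\begin{equation}\label{eq:odd}
\dim\HF_{\rm odd}(Y,\s)=\tfrac12\big(\dim\HF(Y,\s)-1\big).
\end{equation}

\subsection{Twisted Floer homology of the null surgery}\label{sub:twisted}

Let a generator of $H^1(Y_\alpha)\cong\Z$ act on $\Lambda$ as a non-zero power of $t$. Dimensions over $\Lambda$ do not depend on the power. Write $HF^+(Y_\alpha,m;\Lambda)$ for the sum of the resulting twisted groups over the $\spin$ structures with $\langle c_1,[\widehat F]\rangle=2m$. Its dimension is unchanged when $m$ is replaced by $-m$. For $m\ne0$ it has the same dimension as the untwisted group.

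\begin{thm}\label{thm:twisted}
\textup{(a)} If $Y_\alpha$ contains a non-separating sphere, then $HF^+(Y_\alpha;\Lambda)=0$ \cite{AP,Ni13}.

\textup{(b)} If $HF^+(Y_\alpha,m;\Lambda)\ne0$, then the Thurston norm of $[\widehat F]$ is at least $2|m|$ \cite[Theorem~7.1]{OSprop}.

\textup{(c)} If $Y_\alpha$ is a surface bundle with fiber of genus $g'\ge1$, then $HF^+(Y_\alpha,g'-1;\Lambda)$ has dimension one. This is \cite[Theorem~5.2]{OSsymp} for $g'\ge2$, and the main result of \cite{AP} for $g'=1$.
\end{thm}

\subsection{The mapping cone}

For $s\in\frac1p\Z$, let $I_s$ be the arithmetic progression with $\Delta$ terms, step $1/\Delta$ and center $s$:
\[
I_s=\Big\{s-\tfrac{\Delta-1}{2\Delta},\ \dots,\ s+\tfrac{\Delta-1}{2\Delta}\Big\}.
\]
Let $\Omega_s$ be the set of $\s\in\spin(Y)$ for which $\rho(\s)$ meets $I_s$, and let $k_s(\s)$ be the unique common element. The set $\Omega_s$ is a union of $\kappa$-orbits, each of length $p$. Two such sets $\Omega_s$ and $\Omega_{s'}$ coincide if $s-s'\in\frac1\Delta\Z$, and are disjoint otherwise. When they coincide and $s'\le s$, we have $k_{s'}\le k_s$. Put
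\[
\mathbb A_s=\bigoplus_{\s\in\Omega_s}A^+(\s,k_s(\s)),\qquad \mathbb B_s=\bigoplus_{\s\in\Omega_s}B^+(\s).
\]

\begin{thm}[The null surgery formula]\label{thm:cone}
The homology of the mapping cone of
\[
v+th\colon\mathbb A_s\otimes\Lambda\to\mathbb B_s\otimes\Lambda
\]
is $HF^+(Y_\alpha,ps;\Lambda)$. The $\kappa$-orbits in $\Omega_s$ correspond bijectively to the $\spin$ structures on $Y_\alpha$ with $\langle c_1,[\widehat F]\rangle=2ps$, so there are $|\Tor H_1(Y_\alpha)|$ of them. The complexes $\mathbb A_s$ and $\mathbb B_s$ have $\Q$-gradings in which $v$ has degree $0$ and $h$ has degree $-2s$.
\end{thm}

For null-homologous knots this is \cite[Section~4.8]{OSint}; see also \cite[Section~3]{Ni20}. When $\alpha$ is a framing, that is, when $\Delta=1$, the twisted formula is due to Fink \cite{Fin}; for untwisted coefficients see \cite{Ceb,Zem}.

The general case reduces to this one as in \cite[Sections~5 and~7]{OSrat} and \cite[Section~5]{NV}. The manifold $Y_\alpha$ is the null surgery on $K\#O$, where $O$ is the core of a Heegaard solid torus in a suitable lens space of order $\Delta$. The knot $K\#O$ has order $p$, and its null slope is a framing. The complex of $O$ has one generator in each $\spin$ structure $\mathfrak u$, and the gradings $A(\mathfrak u)$ of these generators form the set $I_0$. The K\"unneth formula therefore identifies the complex $A^+(\s\#\mathfrak u,s)$ of $K\#O$, together with its two maps, with $A^+(\s,s-A(\mathfrak u))$. The gradings in the theorem are the absolute gradings of the connected sum.

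\section{The two mapping cones in odd degree}\label{sec:odd}

From now on we fix
\[
s=\frac{g-1}{p}.
\]
Since $\chi(F)=2-2g-\ell$, Theorem~\ref{thm:detect} gives $\min I_s=A_{\max}-1$ and $\max I_{-s}=1-A_{\max}$. Call $\s\in\Omega_s$ \emph{extremal} if $k_s(\s)=\min I_s$, and call $\s\in\Omega_{-s}$ \emph{extremal at level $-s$} if $k_{-s}(\s)=\max I_{-s}$. In either case, exactly every $\Delta$-th member of a $\kappa$-orbit is extremal.

\begin{lemma}\label{lem:top}
The homology of $\Cone(v\colon\mathbb A_s\to\mathbb B_s)$ has dimension $r(K)$, and $U$ acts on it by zero. On the summands of $\mathbb A_s$ that are not extremal, $v$ and $\widehat v$ are quasi-isomorphisms. The same statements hold at level $-s$ with $h$ in place of $v$.
\end{lemma}

\begin{proof}
The map $v\colon A^+(\s,k)\to B^+(\s)$ is onto, with kernel $C(\s)\{i<0,\ j\ge k\}$. A generator $[\mathbf x,i,j]$ of the kernel has $A(\mathbf x)\ge k+1$. So the kernel vanishes if $k>A_{\max}-1$. If $k=A_{\max}-1$, it is a copy of $\HFK(Y,K,\s,A_{\max})$ placed at $(i,j)=(-1,k)$, on which $U$ and the differential vanish. For $h$, apply the same reasoning to $C(\s)\{i\ge0,\ j<k\}$.
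\end{proof}

Consider the finite dimensional spaces
\[
V=H_{\rm odd}(\widehat{\mathbb A}_s),\quad E=H_{\rm odd}(\widehat{\mathbb B}_s),\qquad
V'=H_{\rm odd}(\widehat{\mathbb A}_{-s}),\quad E'=H_{\rm odd}(\widehat{\mathbb B}_{-s}).
\]
Write $\widehat v,\widehat h\colon V\to E$ and $\widehat v',\widehat h'\colon V'\to E'$ for the induced maps, and define
\[
n_+=\rk(\widehat v+t\widehat h)-\rk\widehat v,\qquad n_-=\rk(\widehat v'+t\widehat h')-\rk\widehat h'.
\]

\begin{prop}\label{prop:jump}
The number $r(K)-r_0(K)$ is a non-negative even integer, and it is at most $2\min(n_+,n_-)$.
\end{prop}

\begin{proof}
We prove the bound by $2n_+$. Let $X$ be the cone of $v+th\colon\mathbb A_s[[t]]\to\mathbb B_s[[t]]$. It is a $\Z/2$-graded complex over $R$, in which the parity of $\mathbb B_s$ is reversed. Let $T$ be the homology of $X/tX=\Cone(v)$.

Choose a deformation retraction of $\Cone(v)$ onto $T$, and regard $th$ as a perturbation. The series in the homological perturbation lemma \cite{Cra} converge $t$-adically. They give a differential $d$ on $T[[t]]$, divisible by $t$, and mutually inverse $R$-linear homotopy equivalences
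\[
f\colon(T[[t]],d)\to X,\qquad f'\colon X\to(T[[t]],d),
\]
which reduce modulo $t$ to the maps of the retraction. Put $H=H_*(X)\otimes_R\Lambda$. Then
\[
\dim H=r(K)-2\rk d .
\]
It suffices to show that $\rk d\le n_+$ and that $\dim H=r_0(K)$.

\medskip\noindent\emph{Step 1: $\rk d\le n_+$.}
Let $\widehat X$ be the kernel of $U$ on $X$, which is the cone of $\widehat v+t\widehat h$ over $R$. We compute in two ways the number $N$ of cyclic summands in the torsion submodule of $H_{\rm even}(\widehat X)$.

By the long exact sequence of the cone, $H_{\rm even}(\widehat X)$ contains the cokernel of $\widehat v+t\widehat h\colon V[[t]]\to E[[t]]$, and the quotient is free. The non-zero invariant factors of this matrix number $\rk(\widehat v+t\widehat h)$, and $\rk\widehat v$ of them are units. Hence $N=n_+$.

On the other hand, $U$ is onto on $X$. So, up to a shift of parity, $\widehat X$ is quasi-isomorphic to the cone of $U\colon X\to X$, and hence to the cone of $f'Uf$. The map $f'Uf$ is divisible by $t$, because $U$ acts by zero on $T$. Its cone is thus a finitely generated free complex whose differential
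\[
\begin{pmatrix}d&0\\ f'Uf&d\end{pmatrix}
\]
is divisible by $t$. In such a complex, the number of cyclic torsion summands of the homology in a given parity equals the rank of the differential arriving in that parity. The two copies of $T[[t]]$ have opposite parities. So for either parity, the arriving differential is block triangular, with the odd-to-even and even-to-odd parts of $d$ as its diagonal blocks. Therefore $N\ge\rk d$.

\medskip
For the remaining steps put $\cA=H_*(\mathbb A_s)$ and $\cB=H_*(\mathbb B_s)$. The space $H$ is an extension of the kernel by the cokernel of
\begin{equation}\label{eq:complete}
v+th\colon\cA((t))\to\cB((t)).
\end{equation}
By Theorem~\ref{thm:cone}, $HF^+(Y_\alpha,g-1;\Lambda)$ is obtained in the same way from
\begin{equation}\label{eq:incomplete}
v+th\colon\cA\otimes\Lambda\to\cB\otimes\Lambda .
\end{equation}
Fix a large number $m$, and let $\cA^{\le m}$ and $\cB^{\le m}$ be the finite dimensional subspaces spanned by the elements of degree at most $m$.

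\medskip\noindent\emph{Step 2: $\dim H=r_0(K)$ when $g\ge1$.}
Here $s\ge0$, so $h$ does not raise degree, and $v+th$ maps $\cA^{\le m}\otimes\Lambda$ to $\cB^{\le m}\otimes\Lambda$. On the quotients $\cA/\cA^{\le m}\to\cB/\cB^{\le m}$ the map $v$ is an isomorphism. The operator $1+tv^{-1}h$ is invertible on $(\cA/\cA^{\le m})((t))$ by the geometric series. It is also invertible on $(\cA/\cA^{\le m})\otimes\Lambda$, since $v^{-1}h$ preserves each finite dimensional truncation by degree. Hence \eqref{eq:complete} and \eqref{eq:incomplete} have the same kernel and cokernel as their common restriction to $\cA^{\le m}\otimes\Lambda\to\cB^{\le m}\otimes\Lambda$.

\medskip\noindent\emph{Step 3: $\dim H=r_0(K)$ when $g=0$.}
Now $\widehat F$ is a non-separating sphere. By Theorem~\ref{thm:twisted}(a), the cone in Theorem~\ref{thm:cone} is acyclic. So is the kernel of $U$ on it, which is $\widehat X\otimes_R\Lambda$. Thus $U$ is an automorphism of the finite dimensional space $H$.

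For large $q$, the submodules $U^q\cA$ and $U^q\cB$ are the sums of the towers. The map $v$ sends the first onto the second, and $h$ sends the first into the second. By successive approximation, $v+th$ maps $(U^q\cA)((t))$ onto $(U^q\cB)((t))$. So $U^q$ kills the cokernel of \eqref{eq:complete}. It also kills the odd part of the kernel. Both are $U$-invariant subquotients of $H$, so both vanish. Therefore $H$ lies in even parity, and
\[
\dim H=\chi(T)=\chi(\cA^{\le m})-\chi(\cB^{\le m}).
\]

Since $s=-1/p$, the map $h$ has degree $2/p$. It induces an isomorphism $\cA/\cA^{\le m}\to\cB/\cB^{\le m+2/p}$, and on these quotients $h^{-1}v$ lowers degree and is locally nilpotent. As \eqref{eq:incomplete} is an isomorphism, so is its restriction $\cA^{\le m}\otimes\Lambda\to\cB^{\le m+2/p}\otimes\Lambda$. Hence $\dim H$ is the dimension of $\cB$ in degrees $(m,m+2/p]$.

In high degrees, $hv^{-1}$ carries the tower of $\s$ to the tower of $\s+\kappa$ and raises degree by $2/p$. The $p$ towers of one $\kappa$-orbit therefore have exactly one generator in degrees $(m,m+2/p]$. So $\dim H$ is the number of orbits in $\Omega_s$, which is $|\Tor H_1(Y_\alpha)|=r_0(K)$.

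\medskip
Finally, at level $-s$ shift the grading of $\mathbb B_{-s}$ so that $h$ has degree $0$ and $v$ has degree $-2s$. Replacing $v+th$ by $h+tv$ changes no rank or dimension in \eqref{eq:incomplete} or in the definition of $n_-$, since these can be computed over $\F(t)$, which has the automorphism $t\mapsto t^{-1}$. The argument above, with $v$ and $h$ interchanged, now gives the bound by $2n_-$.
\end{proof}

\section{Null surgery in manifolds with small Floer homology}\label{sec:proofs}

Define subspaces of $E$ by $Z_0=0$ and $Z_{i+1}=\widehat v(\widehat h^{-1}(Z_i))$. They increase with $i$; this is a Wong sequence of the pencil $\widehat v+t\widehat h$ \cite{Wong}. Let $Z$ be their union and let $W=\widehat h^{-1}(Z)$, so that
\[
\widehat v(W)=Z,\qquad \widehat h(W)\subset Z,\qquad \ker\widehat h\subset W.
\]
Define $Z'_i$, $Z'$ and $W'$ in the same way from $\widehat v'$ and $\widehat h'$. All these spaces split as direct sums over $\spin$ structures, and we write $V(\s)$, $Z(\s)$, and so on for the summands. Both $Z(\s)$ and $Z'(\s)$ are subspaces of $\HF_{\rm odd}(Y,\s)$, and codimensions are taken in that space.

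\begin{lemma}\label{lem:count}
For every barrier $\cS$,
\[
n_+\le\sum_{\s\in\cS\cap\Omega_s}\codim Z(\s),\qquad n_-\le\sum_{\s\in\cS\cap\Omega_{-s}}\dim Z'(\s).
\]
\end{lemma}

\begin{proof}
Let $\bar v,\bar h\colon V/W\to E/Z$ be the induced maps. Note that $\bar h$ is injective. Since $\widehat v+t\widehat h$ maps $W\otimes\Lambda$ into $Z\otimes\Lambda$, and $\widehat v(W)=Z$, we have
\[
\rk(\widehat v+t\widehat h)\le\dim Z+\dim V/W,\qquad \rk\widehat v=\dim Z+\rk\bar v .
\]
Hence $n_+\le\dim\ker\bar v$. If $\s$ is not extremal, then $\widehat v$ is an isomorphism on $V(\s)$ by Lemma~\ref{lem:top}, and so $\bar v$ is an isomorphism on $V(\s)/W(\s)$. Thus $n_+$ is at most the sum of $\dim V(\s)/W(\s)$ over the extremal $\s$. For such an $\s$, none of $\s+\kappa,\dots,\s+(\Delta-1)\kappa$ is extremal. Using the injection $\bar h$ and the isomorphism $\bar v$ alternately, we get
\[
\dim V(\s)/W(\s)\le\codim Z(\s+\kappa)\le\codim Z(\s+2\kappa)\le\dots\le\codim Z(\s+\Delta\kappa).
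\]
As $\s$ runs over the extremal structures, the progressions $\s+\kappa,\dots,\s+\Delta\kappa$ partition $\Omega_s$, and $\cS$ meets each of them. This proves the first inequality.

For the second, we have
\[
\rk(\widehat v'+t\widehat h')\le\dim Z'+\dim V'/W',\qquad \rk\widehat h'=\dim\widehat h'(W')+\dim V'/W'.
\]
Hence $n_-\le\dim Z'-\dim\widehat h'(W')$. If $\s$ is not extremal at level $-s$, then $\widehat h'$ maps $W'(\s)$ isomorphically onto $Z'(\s+\kappa)$. This has two consequences. First, $n_-$ is at most the sum of $\dim Z'(\s+\kappa)$ over the extremal $\s$. Second, as $Z'(\s)=\widehat v'(W'(\s))$, we have $\dim Z'(\s)\le\dim Z'(\s+\kappa)$ whenever $\s$ is not extremal. So for extremal $\s$,
\[
\dim Z'(\s+\kappa)\le\dots\le\dim Z'(\s+\Delta\kappa),
\]
and we conclude as before.
\end{proof}

The next lemma shows that the contributions of the two levels do not overlap.

\begin{lemma}\label{lem:nested}
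If $s\ge0$ and $\Omega_s=\Omega_{-s}$, then $Z'\subset Z$.
\end{lemma}

\begin{proof}
We show that $Z'_i\subset Z$ by induction on $i$. Let $x\in Z'_{i+1}(\s)$, and write $x=\widehat v'(y)$ with $y\in V'(\s)$ and $\widehat h'(y)\in Z_i'\subset Z$. Put $k'=k_{-s}(\s)$ and $k=k_s(\s)$, so that $k'\le k$.

If $k'=k$, then $V'(\s)=V(\s)$ with the same maps. So $y\in W$ and $x\in Z$.

Otherwise $k'\le k-1$. The map $\widehat v'$ factors through $C(\s)\{i=0,\ j\le k'\}$, so $x$ is represented by an odd cycle in $C(\s)\{i=0,\ j\le k-1\}$. This is a subcomplex of
\[
\widehat A(\s,k)=C(\s)\{\max(i,j-k)=0\},
\]
on which $\widehat v$ is the inclusion and $\widehat h$ vanishes. Hence $x\in\widehat v(\ker\widehat h)\subset Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Lemma~\ref{lem:count} and \eqref{eq:odd}, $n_+\le e(\cS)$. With Proposition~\ref{prop:jump}, this proves everything except the stronger bound for $\chi(F)<0$. For that it suffices to show that $n_++n_-\le e(\cS)$.

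If $\Omega_s$ and $\Omega_{-s}$ are disjoint, this follows at once from Lemma~\ref{lem:count}. Suppose they coincide, so that $2s\in\frac1\Delta\Z$. If $g=0$, then $2s=-2/(\ell\Delta)$, which forces $\ell\le2$ and $\chi(F)\ge0$. So $g\ge1$ and $s\ge0$. Lemma~\ref{lem:nested} now gives
\[
\codim Z(\s)+\dim Z'(\s)\le\dim\HF_{\rm odd}(Y,\s)
\]
for each $\s\in\Omega_s$, and Lemma~\ref{lem:count} again applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
We first note that $M$ is irreducible whenever $Y_\alpha$ is a surface bundle. Indeed, a closed connected summand of $M$ is a rational homology sphere and a summand of $Y_\alpha$, while $Y_\alpha$ is prime and has $b_1=1$.

Suppose that $\chi(F)<0$. By Theorem~\ref{thm:rank}, $r(K)-r_0(K)$ is even and lies between $0$ and $1$. So $r_0(K)=r(K)\ge1$, and (G1) follows from Theorem~\ref{thm:twisted}(a) and~(b). If $Y_\alpha$ is a surface bundle, its fiber represents $\pm[\widehat F]$. By (G1), and because bundles with fiber of positive genus are irreducible, the fiber has genus $g$. Then $r_0(K)=1$, by Theorem~\ref{thm:twisted}(c) if $g\ge1$ and by definition if $g=0$. Hence $r(K)=1$, and $K$ is fibered by Theorem~\ref{thm:detect}.

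Now suppose that $F$ is a disk or an annulus. Then (G1) is trivial. Assume that $Y_\alpha$ is a surface bundle. It contains a non-separating sphere, so it is $S^1\times S^2$. If $F$ is a disk, then $M$ is a solid torus, which fibers.

If $F$ is an annulus, the dual knot $L\subset S^1\times S^2$ meets the sphere $\widehat F$ in two points of the same sign. Cutting along $\widehat F$ gives two arcs running across $S^2\times I$. The light bulb trick makes one of them vertical. The other then lies in $D^2\times I$, so it is a vertical arc with a knot $J\subset S^3$ tied in it. The spherical braid group on two strands has order two, and so $L=L_0\#J$. Cutting $M$ along $F$ gives the exterior of $J$ with two meridional sutures. By Juh\'asz's decomposition theorem \cite[Theorem~1.3]{Juh}, the sutured Floer homology of this manifold is the top group of $\HFK(Y,K)$. Thus
\begin{equation}\label{eq:J}
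r(K)=\dim\HFK(S^3,J).
\end{equation}
Since $r_0(K)=1$, Theorem~\ref{thm:rank} gives $\dim\HFK(S^3,J)\le3$. Such a knot $J$ is the unknot or a trefoil \cite{HW}. In the first case $K$ is fibered, and in the second it is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:average}, some barrier has $e(\cS)<2$. As $e(\cS)$ is an integer, Corollary~\ref{cor:barrier} applies. Exceptional knots have $g=0$, so they satisfy (G1).
\end{proof}

\section{Knots in $S^1\times S^2$ with surgeries of small rank}\label{sec:examples}

In this section we prove Theorem~\ref{thm:sharp}. The first lemma reduces the computation of Floer homology to the case $\Delta=1$.

\begin{lemma}\label{lem:slopes}
Suppose that $M(\alpha)=S^1\times S^2$, and let $\beta_0$ be a slope at distance one from $\alpha$. If $\beta$ is at distance $\Delta\ge1$ from $\alpha$, then
\[
|H_1(M(\beta))|=\Delta\ell^2,\qquad \dim\HF(M(\beta))\le\Delta\dim\HF(M(\beta_0)).
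\]
\end{lemma}

\begin{proof}
Since $H_1(M)/\langle\alpha\rangle\cong\Z$, we have $H_1(M)\cong\Z\oplus\Z/\ell$. The class $\beta$ projects to $\pm\ell\Delta\in\Z$, which gives the first equality.

Let $\beta$ be at distance one from $\alpha$. The twisted exact triangle of Ai and Peters \cite[Theorem~3.1]{AP} relates $M(\beta)$, $M(\alpha)$ and $M(\beta+\alpha)$, with coefficients twisted by a curve in $M$ that meets $F$ algebraically once. The term for $M(\alpha)$ vanishes, and the twisting is trivial on the two rational homology spheres. So $\dim\HF(M(\beta))$ is the same for all slopes at distance one from $\alpha$.

A slope at distance $\Delta\ge2$ from $\alpha$ is the sum of its two Farey parents, whose distances from $\alpha$ are positive and add up to $\Delta$. The inequality follows by induction from the untwisted exact triangle.
\end{proof}

\subsection{The exceptional knots}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
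Here $Y_\alpha=S^1\times S^2$ and $\ell=2$. By \eqref{eq:J} we have $r(K)=3$, so $K$ is not fibered. Since $r_0(K)=1$, Theorem~\ref{thm:rank} and \eqref{eq:average} give $\dim\HF(Y)\ge|H_1(Y)|+2\Delta=6\Delta$.

The exterior of $L_0$ is the orientable circle bundle over the M\"obius band, and its fiber is the meridian of $L_0$. So $M$ is the union of a trefoil exterior and the orientable circle bundle over a punctured M\"obius band, with the meridian of the trefoil glued to the fiber. The fillings of $M$ at distance one from $\alpha$ are therefore all the unions of that trefoil exterior with the orientable circle bundle over the M\"obius band, in which the meridian is glued to the fiber. Up to orientation, one such union is the $4$-surgery on the figure-eight knot \cite{CLW,Ter}. It has $\dim\HF=6$. Lemma~\ref{lem:slopes} now gives $\dim\HF(Y)\le6\Delta$.
\end{proof}

\subsection{A family of knots on genus one open books}

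The construction below was suggested by Kinoshita's theta curve, but we give a direct description.

Let $\Sigma$ be a disk with three bands, each joining two antipodal arcs of its boundary, so that $\Sigma$ is oriented. Close up the cores of the bands by diameters to get curves $a,b,c$. Orient them to pass through the center in the directions $0$, $2\pi/3$ and $4\pi/3$. They freely generate $\pi_1(\Sigma)$. The surface $\Sigma$ is a torus with two boundary components: $P$ lies to the left of each band and reads $abc$, while $Q$ lies to the right of each band and reads $acb$.

Let $\tau_\gamma$ be the Dehn twist along $\gamma$ that makes a crossing arc turn left. Fix $\ell\ge1$. Let $Y_\ell$ be the open book with page $\Sigma$ and monodromy
\[
\psi=\tau_a^{\ell}\,\tau_b^{-\ell}\,\delta,\qquad\text{where }\delta=\tau_P^{-2}\tau_Q .
\]
Let $K_\ell\subset Y_\ell$ be the curve $c$ on a page, let $M_\ell$ be its exterior, and let $\lambda$ be its page framing.

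\begin{lemma}\label{lem:small}
$\dim\HF(Y_\ell)\le\ell^2+4$, and $\dim\HF(Y_1)=5$.
\end{lemma}

\begin{proof}
Let $\Sigma_0\subset\Sigma$ be a once-punctured torus neighborhood of $a\cup b$. Its complement is a pair of pants. The part of $Y_\ell$ over this pair of pants, together with the binding, is Seifert fibered over a disk with invariants $-\frac12$ and $\frac11$. It is thus a solid torus with the single invariant $\frac12$. So $Y_\ell$ is also the open book with page $\Sigma_0$ and monodromy $\tau_a^\ell\tau_b^{-\ell}\tau_{\partial\Sigma_0}^2$. Up to orientation, this is the surgery on the Borromean rings with coefficients $(\ell,-\ell,\frac12)$.

For $m,n\ge1$, let $f(m,n)$ be the dimension of $\HF$ of the surgery with coefficients $(m,-n,\frac12)$. The case $m=n=1$ is the $\frac12$-surgery on the figure-eight knot, so $f(1,1)=5$. Replacing the first coefficient by $\infty$ gives a lens space of order $n$, and replacing the second gives one of order $m$. The exact triangle yields
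\[
f(m+1,n)\le f(m,n)+n,\qquad f(m,n+1)\le f(m,n)+m.
\]
Hence $f(m,n)\le mn+4$.
\end{proof}

\begin{lemma}\label{lem:group}
The framing $\lambda$ is the null slope of $K_\ell$, it has order $\ell$ in $H_1(M_\ell)$, and $M_\ell(\lambda)=S^1\times S^2$.
\end{lemma}

\begin{proof}
Let $\gamma_a$ and $\gamma_b$ be the cocores of the first two bands, oriented from $P$ to $Q$. Cutting $\Sigma$ along them leaves an annulus with core $c$. So $M_\ell$ is obtained from the handlebody $\Sigma\times I$ by attaching two-handles along the loops $\psi(\gamma)\gamma^{-1}$, for $\gamma=\gamma_a,\gamma_b$, and $\lambda$ is represented by $c$.

Apply the automorphism $\tau_a^{-\ell}$ of $\Sigma$. Since $\tau_b$ fixes $\gamma_a$ and $\tau_a$ fixes $\gamma_b$, the two relations become
\[
\delta(\gamma_a)=\tau_a^{-\ell}(\gamma_a),\qquad \tau_b^{-\ell}\delta(\gamma_b)=\gamma_b .
\]
Reading off the loops inserted along each arc, these say that $(abc)^{-2}(acb)=a^{-\ell}$ and $(bca)^{-2}b^{-\ell}(bac)=1$. The curve $c$ crosses $a$ once, from left to right, so $\lambda$ becomes $\tau_a^{-\ell}(c)=ca^{-\ell}$. Thus
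\begin{equation}\label{eq:group}
\pi_1(M_\ell)=\big\langle a,b,c\ \big|\ (acb)\,a^{\ell}=(abc)^2,\ \ b^{-\ell}(bac)=(bca)^2\big\rangle,\qquad\lambda=ca^{-\ell}.
\end{equation}
In homology, $a+b+c=\ell a=-\ell b$. So $H_1(M_\ell)$ is generated by $a$ and $b$ with the one relation $\ell(a+b)=0$, and $\lambda=-(a+b)$ has order $\ell$.

Now set $c=a^\ell$, and write $w=abc=aba^\ell$. Then $acb=a^\ell wa^{-\ell}$, so the first relation reads $a^\ell w=w^2$. This says that $ab=1$, and the second relation follows from it. Hence $\pi_1(M_\ell(\lambda))\cong\Z$. By prime decomposition and the Poincar\'e conjecture, $M_\ell(\lambda)=S^1\times S^2$.
\end{proof}

\begin{lemma}\label{lem:genus}
The knot $K_\ell$ has $g\ge1$.
\end{lemma}

\begin{proof}
If $\ell=1$ and $g=0$, then $M_1$ is a solid torus and $Y_1=S^3$, contrary to Lemma~\ref{lem:small}.

Let $\ell\ge2$, and choose $\zeta\in\mathbb C$ with $\zeta^\ell=1$ and $\zeta\ne1$. We compute the Reidemeister torsion of $M_\ell$ for the homomorphism $\pi_1(M_\ell)\to\mathbb C(x)^\times$ given by
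\[
a\mapsto x,\qquad b\mapsto y=\zeta x^{-1},\qquad w=abc\mapsto z=x^\ell=y^{-\ell}.
\]
In the free basis $a,b,w$, put $u=bac=bab^{-1}a^{-1}w$. The relations \eqref{eq:group} become
\[
uba^\ell=bw^2,\qquad ab^{-\ell}u=w^2a .
\]
The Fox derivatives of $u$ with respect to $b$ and $w$ map to $1-x$ and $1$. So the columns of the Fox matrix for $b$ and $w$ form the matrix
\[
\begin{pmatrix}
z-x&1-y-yz\\[4pt]
x\dfrac{z-1}{y-1}+xz(1-x)&xz-1-z
\end{pmatrix},
\]
whose determinant is
\[
z\Big[(x-1)(1-xy)(1+z)+xy\,\frac{z-1}{y-1}\Big].
\]
The torsion is this determinant divided by $x-1$. Up to a unit, it equals
\[
(1-\zeta)(1+x^\ell)+\zeta\,\frac{x\,(x^\ell-1)}{(x-1)(\zeta-x)} .
\]
The second summand is a polynomial whose terms have degrees between $1$ and $\ell-1$. So the torsion is a polynomial of degree $\ell$ with non-zero constant term. The span of the torsion is a lower bound for the Thurston norm of $[F]$ \cite[Theorem~1.1]{FK}. Hence $2g-2+\ell\ge\ell$.
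\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
Let $Y$ be a filling of $M_\ell$ along a slope at distance $\Delta$ from $\lambda$, and let $K$ be the core of the filling. By Lemmas~\ref{lem:group} and~\ref{lem:genus}, $K$ has the required invariants, $Y_\alpha=S^1\times S^2$, and $g\ge1$. So $K$ is not exceptional and fails (G1). It also fails (G2), since a fibration of $M_\ell$ would extend to a fibration of $S^1\times S^2$ with fiber of genus $g$. Lemmas~\ref{lem:slopes} and~\ref{lem:small} give
\[
\dim\HF(Y)\le\Delta(\ell^2+4)=|H_1(Y)|+4\Delta ,
\]
and Theorem~\ref{thm:main} gives the reverse inequality.
\end{proof}

When $\ell=1$, these knots are primitive and $\dim\HF(Y)=5|H_1(Y)|$. Corollary~\ref{cor:primitive} then shows that $\dim\HF(Y,\s)=5$ for every $\s$. So the constant in that corollary is optimal as well.

\section{Directions for future research}\label{sec:future}

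\subsection{The Thurston norm alone}
Theorem~\ref{thm:sharp} shows that the bound in Theorem~\ref{thm:main} is optimal for (G2), and for (G1) as stated. In the examples, however, we only show that a surface of positive genus becomes homologous to a sphere. This does not settle the optimal bound for the first clause of (G1) by itself.

\begin{question}
Is there a knot with $g\ge2$ and $\dim\HF(Y)=|H_1(Y)|+4\Delta$ for which $\widehat F$ is not Thurston norm minimizing?
\end{question}

\subsection{Manifolds with positive first Betti number}
Ni proved Property G for null-homologous knots in torus bundles \cite{Ni20}, and for null-homologous knots with irreducible exterior in manifolds that contain a non-separating sphere \cite{Ni13}. With generic twisted coefficients, these manifolds have $\dim\HF\le2$. We have not treated the case $b_1(Y)>0$.

\begin{question}
Let $K$ be a rationally null-homologous knot with irreducible exterior in a closed three-manifold with $b_1>0$. Does Property G hold whenever $\HF$ of the manifold, with generic twisted coefficients, has dimension less than $4\Delta$?
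\end{question}

\end{document}
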